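\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Frobenius functors and homotopy retracts]
{Frobenius functors and homotopy retracts of totally acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18G25, 18G20, 18G35}
\keywords{Frobenius functor, totally acyclic complex, homotopy retract,
Gorenstein projective dimension}

\begin{abstract}
We give a short proof, from the definitions, of a theorem of Chen and Ren: the
Gorenstein projective dimension is invariant under faithful Frobenius functors.
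The required totally acyclic complex is given by a recursion, in which the
counit of the adjunction supplies a homotopy and the homotopy equation defines
the differential. The proof uses neither Ext groups nor closure properties of
Gorenstein projective objects.
\end{abstract}

\maketitle

\section{Introduction}

A functor is Frobenius if it has a left adjoint and a right adjoint which agree
up to autoequivalences \cite{Mor65}. Restriction of scalars along a Frobenius
extension of rings is the basic example. By \cite{Ren18, Zhao19}, such a
restriction detects Gorenstein projective modules. Chen and Ren
\cite[Theorem~3.2]{CR} prove the general statement: a faithful Frobenius functor
$F$ between abelian categories with enough projective objects satisfies
$\Gpd(X)=\Gpd(F(X))$ for all objects $X$; compare \cite[Corollary~2.5]{HLLZ}.

The substance of this theorem is the inequality $\Gpd(X)\leq \Gpd(F(X))$. The
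proofs in \cite{CR, HLLZ} have three steps. First, if $F(X)$ is Gorenstein
projective, one embeds $X$ into a projective object so that the cokernel $X'$
again has a Gorenstein projective image $F(X')$. This rests on the closure of
Gorenstein projective objects under extensions and direct summands
\cite{Hol04, SSW}. Second, one iterates, and checks total acyclicity by
transferring the vanishing of Ext groups along the adjunction. Third, one
passes to positive dimensions by the theorem that every $n$-th syzygy of an
object of Gorenstein projective dimension at most $n$ is Gorenstein projective.
A recent proof for dimension zero \cite[Corollary~3.5]{Zhao26} also proceeds
through $X'$; it uses Schanuel's lemma, the closure of $n$-torsionfree objects
under direct summands, and the transfer of Ext groups.

We show that the cokernels $X'$ can be avoided, and with them all of these
tools. Starting from a totally acyclic complex $T$ attached to $F(X)$, we
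continue a truncated projective resolution $P$ of $X$ to the right by the rule
$$P^{k+1}=G\bigl(T^{k+1}\oplus F(P^k)\bigr),$$
where $G$ is the right adjoint of $F$. The counit then has two components,
$F(P^{k+1})\rightarrow T^{k+1}$ and $F(P^{k+1})\rightarrow F(P^k)$. We declare
the first to be a cochain map and the second to be a homotopy. This determines
the differential, and $F(P)$ is a homotopy retract of $T$ by construction; see
Proposition~\ref{prop:key}. The one identity to be checked is $d^2=0$. The
theorem follows in all dimensions at once; see Theorem~\ref{thm:main}.

The three lemmas below are known. We prove them all, so that the argument
depends only on adjunctions, mapping cones and the comparison theorem for
projective resolutions. The use of $G$ to produce projective objects, and
morphisms into them, is taken from \cite{Ren18, CR}. Building a new complex out
of the data of a homotopy retraction is familiar from the theory of finitely
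dominated complexes; compare \cite{Ran85}. To the best of our knowledge,
Proposition~\ref{prop:key} is new.

\section{Totally acyclic complexes and Frobenius pairs}

In this section, we fix the notation and prove two elementary lemmas.

The letters $\mathcal{A}$ and $\mathcal{B}$ always stand for abelian categories
with enough projective objects. Functors are additive, and differentials raise
the degree. For a complex $C$, we write $C^{\leq m}$ for the truncation
$\cdots\rightarrow C^{m-1}\rightarrow C^m\rightarrow 0$.

A complex $T=(T^i,\partial^i)$ of projective objects is \emph{totally acyclic}
if $T$ is acyclic and so is $\Hom(T,Q)$ for every projective object $Q$. A
complex $C$ is a \emph{homotopy retract} of a complex $U$ if there are cochain
maps $p\colon C\rightarrow U$ and $s\colon U\rightarrow C$ with $sp$ homotopic
to the identity of $C$.

For the last assertion below, compare \cite[2.4]{CK97}.

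\begin{lem}\label{lem:tac}
Let $T$ be a totally acyclic complex and $C=(C^i,d^i)$ a complex of projective
objects.
\begin{enumerate}
\item If $C$ is a homotopy retract of $T$, then $C$ is totally acyclic.
\item If $C$ is totally acyclic, then so is the mapping cone of any cochain map
$T\rightarrow C$.
\item Any cochain map $s\colon T^{\leq m}\rightarrow C^{\leq m}$ extends to a
cochain map $T\rightarrow C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cohomology of $C$ is a retract of that of $T$, and the cohomology of
$\Hom(C,Q)$ is a retract of that of $\Hom(T,Q)$.

(2) The cone is a degreewise split extension of a shift of $T$ by $C$. Take the
long exact cohomology sequence, before and after applying $\Hom(-,Q)$.

(3) We have $d^ms^m\partial^{m-1}=d^md^{m-1}s^{m-1}=0$. Since $\Hom(T,C^{m+1})$
is acyclic, there is $s^{m+1}$ with $s^{m+1}\partial^m=d^ms^m$. Now iterate.
\end{proof}

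Following \cite{CR}, two functors $F\colon \mathcal{A}\rightarrow\mathcal{B}$
and $G\colon \mathcal{B}\rightarrow\mathcal{A}$ form a \emph{Frobenius pair} if
$G$ is right adjoint to $F$ and left adjoint to $F'=\beta F\alpha$, for some
autoequivalences $\alpha$ of $\mathcal{A}$ and $\beta$ of $\mathcal{B}$. In this
case, $F$ is a \emph{Frobenius functor}. For the next lemma, compare
\cite[Corollary~2.2 and Lemma~3.6]{CR}.

\begin{lem}\label{lem:frob}
Let $(F,G)$ be a Frobenius pair with $F$ faithful.
\begin{enumerate}
\item The functors $F$ and $G$ are exact and preserve projective objects.
\item Every projective object $E$ of $\mathcal{A}$ is a direct summand of $G(Q)$
for some projective object $Q$ of $\mathcal{B}$.
\item A complex $P$ of projective objects in $\mathcal{A}$ is totally acyclic if
and only if $F(P)$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The left adjoints $F$ and $G$ are right exact, and the right adjoints $G$
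and $F'$ are left exact. As $F$ and $F'$ differ by equivalences, all three
functors are exact. A functor with an exact right adjoint preserves projective
objects.

(2) Let $c\colon GF'(E)\rightarrow E$ be the counit. For any morphism $u$
starting at $E$, the composite $uc$ is adjoint to $F'(u)$. Since $F'$ is
faithful, $uc=0$ forces $u=0$. So $c$ is epic, and hence splits. Take $Q=F'(E)$.

(3) Being exact and faithful, $F$ preserves and reflects acyclicity. Moreover,
$\Hom_\mathcal{B}(F(P),Q)\simeq \Hom_\mathcal{A}(P,G(Q))$ as complexes. By (1)
and (2), the projective objects of $\mathcal{A}$ are exactly the direct summands
of the objects $G(Q)$ with $Q$ projective. The assertion follows.
\end{proof}

\section{Homotopy retracts and Gorenstein projective dimensions}

In this section, we give the recursion and deduce the theorem of Chen and Ren
from it.

An object is \emph{Gorenstein projective} if it is isomorphic to a cocycle
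object of a totally acyclic complex, or equivalently, to the cokernel of a
differential in such a complex. By shifting, the degree may be chosen freely.
The \emph{Gorenstein projective dimension} $\Gpd(Y)$ of an object $Y$ is the
least $n\geq 0$ for which there is an exact sequence
\begin{equation}\label{equ:res}
0\longrightarrow M^{-n}\longrightarrow\cdots\longrightarrow M^0
\longrightarrow Y\longrightarrow 0
\end{equation}
with all $M^i$ Gorenstein projective. It is infinite if there is no such $n$.

For modules, the following description is well known; see
\cite[Section~3]{Vel06}.

\begin{lem}\label{lem:dim}
Let $n\geq 0$. Then $\Gpd(Y)\leq n$ if and only if $U^{\leq -n}=T^{\leq -n}$ for
some projective resolution $U$ of $Y$ and some totally acyclic complex $T$.
\end{lem}

\begin{proof}
Given $U$ and $T$, the cokernel $M$ of $U^{-n-1}\rightarrow U^{-n}$ is
Gorenstein projective. Replacing $U^{\leq -n}$ by $M$ in the resolution, we
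obtain a sequence (\ref{equ:res}).

For the converse, we use induction on $n$. If $n=0$, write $Y$ as the cokernel
of $T^{-1}\rightarrow T^0$ and take $U=T^{\leq 0}$. If $n\geq 1$, let $K$ be the
kernel of $M^0\rightarrow Y$ in (\ref{equ:res}). The induction hypothesis gives
pairs $(U_1,T_1)$ for $K$ and $(U_0,T_0)$ for $M^0$, with
$U_j^{\leq 1-n}=T_j^{\leq 1-n}$. Lift the inclusion $K\rightarrow M^0$ to
$f\colon U_1\rightarrow U_0$, and extend $f^{\leq 1-n}$ to
$g\colon T_1\rightarrow T_0$ by Lemma~\ref{lem:tac}(3). Then $U=\Cone(f)$ is a
projective resolution of $Y$, and $T=\Cone(g)$ is totally acyclic by
Lemma~\ref{lem:tac}(2). Since $U^i=U_1^{i+1}\oplus U_0^i$ and
$T^i=T_1^{i+1}\oplus T_0^i$, the two cones agree in degrees at most $-n$.
\end{proof}

We come to \cite[Theorem~3.2]{CR}.

\begin{thm}[Chen--Ren]\label{thm:main}
Suppose that $\mathcal{A}$ and $\mathcal{B}$ are abelian categories with enough
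projective objects and that $F\colon \mathcal{A}\rightarrow \mathcal{B}$ is a
faithful Frobenius functor. Then every object $X$ of $\mathcal{A}$ satisfies
$$\Gpd_\mathcal{A}(X)=\Gpd_\mathcal{B}(F(X)).$$
In particular, $X$ is Gorenstein projective exactly when $F(X)$ is.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:frob}, the functor $F$ is exact and preserves totally acyclic
complexes. So it preserves sequences (\ref{equ:res}), and
$\Gpd_\mathcal{B}(F(X))\leq\Gpd_\mathcal{A}(X)$.

Conversely, let $\Gpd_\mathcal{B}(F(X))=n<\infty$. Choose $U$ and $T$ for $F(X)$
as in Lemma~\ref{lem:dim}, and let $P$ be any projective resolution of $X$. Both
$F(P)$ and $U$ are projective resolutions of $F(X)$, so they are homotopy
equivalent. Proposition~\ref{prop:key} below yields a complex $\widehat{P}$ of
projective objects such that $\widehat{P}^{\leq -n}=P^{\leq -n}$ and
$F(\widehat{P})$ is a homotopy retract of $T$. By Lemmas~\ref{lem:tac}(1)
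and~\ref{lem:frob}(3), the complex $\widehat{P}$ is totally acyclic. Hence
$\Gpd_\mathcal{A}(X)\leq n$ by Lemma~\ref{lem:dim}.
\end{proof}

It remains to construct $\widehat{P}$. No kernel or cokernel is formed in the
construction.

\begin{prop}\label{prop:key}
Let $F\colon \mathcal{A}\rightarrow\mathcal{B}$ have a right adjoint $G$, and
assume that both functors preserve projective objects. Let $P$ be a complex of
projective objects in $\mathcal{A}$, and $T$ a totally acyclic complex in
$\mathcal{B}$. Suppose that $F(P)$ is a homotopy retract of a complex $U$ with
$U^{\leq m}=T^{\leq m}$. Then there is a complex $\widehat{P}$ of projective
objects such that $\widehat{P}^{\leq m}=P^{\leq m}$ and $F(\widehat{P})$ is a
homotopy retract of $T$.
\end{prop}

\begin{proof}
Write $d^i$ for the differentials of $P$, and put $\delta^i=F(d^i)$. Choose
cochain maps $p\colon F(P)\rightarrow U$ and $s\colon U\rightarrow F(P)$, and a
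homotopy $h$ with $1-sp=\delta h+h\delta$. Discard everything in degrees greater
than $m$. For $k=m$, we are left with a complex
$\cdots\rightarrow P^{k-1}\rightarrow P^k$ of projective objects and morphisms
$$p^i\colon F(P^i)\rightarrow T^i,\quad
h^i\colon F(P^i)\rightarrow F(P^{i-1}),\quad
s^i\colon T^i\rightarrow F(P^i)\qquad (i\leq k),$$
which satisfy the following identities for all $i<k$:
\begin{align}
p^{i+1}\delta^i&=\partial^ip^i,\label{equ:p}\\
h^{i+1}\delta^i&=1-s^ip^i-\delta^{i-1}h^i,\label{equ:h}\\
s^{i+1}\partial^i&=\delta^is^i.\label{equ:s}
\end{align}
It suffices to extend any such data from $k$ to $k+1$. Indeed, iteration then
produces a complex $\widehat{P}$ for which the three identities hold in every
degree, and they say that $F(\widehat{P})$ is a homotopy retract of $T$.

Put $Q=T^{k+1}\oplus F(P^k)$ and $P^{k+1}=G(Q)$. Both objects are projective.
Define $p^{k+1}$ and $h^{k+1}$ to be the components of the counit
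$$\varepsilon_Q=\binom{p^{k+1}}{h^{k+1}}\colon
F(P^{k+1})\longrightarrow T^{k+1}\oplus F(P^k).$$
By adjunction, $u\mapsto \varepsilon_Q F(u)$ is an isomorphism
$\Hom_\mathcal{A}(Z,P^{k+1})\rightarrow\Hom_\mathcal{B}(F(Z),Q)$ for every
object $Z$. So there is a unique $d^k\colon P^k\rightarrow P^{k+1}$ with
$$\varepsilon_Q F(d^k)=\binom{\partial^kp^k}{1-s^kp^k-\delta^{k-1}h^k}.$$
With $\delta^k=F(d^k)$, this equation is precisely (\ref{equ:p}) and
(\ref{equ:h}) for $i=k$.

The identities for $i=k-1$ give
$\partial^kp^k\delta^{k-1}=\partial^k\partial^{k-1}p^{k-1}=0$ and
\begin{align*}
(1-s^kp^k-\delta^{k-1}h^k)\,\delta^{k-1}
&=\delta^{k-1}(1-s^{k-1}p^{k-1}-h^k\delta^{k-1})\\
&=\delta^{k-1}\delta^{k-2}h^{k-1}=0.
\end{align*}
Thus $\varepsilon_QF(d^kd^{k-1})=0$, and so $d^kd^{k-1}=0$ by adjunction.
Finally, Lemma~\ref{lem:tac}(3), applied to the complex
$\cdots\rightarrow F(P^k)\rightarrow F(P^{k+1})\rightarrow 0$, provides
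$s^{k+1}$ satisfying (\ref{equ:s}) for $i=k$.
\end{proof}

\begin{rem}
The Frobenius hypothesis enters only through Lemma~\ref{lem:frob}(1) and (2).
Therefore, the proof of Theorem~\ref{thm:main} applies unchanged to any adjoint
pair $(F,G)$ with these two properties and with $F$ faithful. This is the more
general statement \cite[Proposition~3.7]{CR}.
\end{rem}

We end with two special cases of the construction.

\begin{exm}
Let $R\rightarrow S$ be a Frobenius extension of rings, and let $F$ be the
restriction functor from left $S$-modules to left $R$-modules. Then
$G=\Hom_R(S,-)$, and the counit is evaluation at $1$. The recursion reads
$$P^{k+1}=\Hom_R(S,T^{k+1}\oplus P^k),\qquad
d^k(x)(a)=\binom{\partial^kp^k(ax)}{ax-s^kp^k(ax)-d^{k-1}h^k(ax)}$$
for $x\in P^k$ and $a\in S$.
\end{exm}

\begin{exm}
Let $F$ and $G$ be the identity functor, and let $X$ be a direct summand of an
object $Y$ with $\Gpd(Y)\leq n$. By the comparison theorem, a projective
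resolution of $X$ is a homotopy retract of any projective resolution of $Y$. So
Proposition~\ref{prop:key}, together with Lemmas~\ref{lem:tac}(1)
and~\ref{lem:dim}, gives $\Gpd(X)\leq n$. For $n=0$, we recover the closure of
Gorenstein projective objects under direct summands
\cite[Theorem~2.5]{Hol04}, \cite[Proposition~4.11]{SSW}, which the proofs in
\cite{CR, HLLZ} take as an input.
\end{exm}

\end{document}
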